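# Logarithmic violation of the area law in Haar-random Gaussian fermionic tensor networks, with equal and Born-rule weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jian, Bauer, Keselman and Ludwig identified the entanglement of Haar-random Gaussian fermionic tensor networks with the metallic phase of symmetry class DIII. The evidence for this critical phase has been numerical and field-theoretic. We prove the predicted violation of the area law in every dimension $D\ge3$. For every fixed, sufficiently large Majorana bond number $\chi$, all Rényi entropies of half of the boundary are at least of order $\chi L^{D-2}\log L$, on average and in probability. The result holds with equal weights and with Born-rule weights, and it survives the addition of arbitrary Gaussian bonds and tensors. We also prove an Ohmic lower bound on the conductance, and a purification time at least proportional to the number of sites. For $D=2$ we obtain logarithmic growth up to lengths $\exp\sqrt\chi$. The proof uses an exact representation with two or three replicas, in which a perfectly transmitting wire is planted along a random path.

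## I. Introduction

Measurements and other non-unitary operations can drive transitions in the entanglement of a many-body system [2]. Non-interacting fermions are a special case. They purify in polynomial time under monitoring [3], but they can support critical phases with more than area-law entanglement [4].

Tensor networks give a convenient description of this physics. Ref. [1] mapped Gaussian tensor networks (GTNs) in $D=d+1$ dimensions to unitary network models of Anderson localization. The generic ensemble, with independent Haar-random tensors, belongs to class DIII. Simulations in Ref. [1] found entropies growing as $\log L$ for $D=2$, and as $W\log L$ for three-dimensional networks of thickness $W$. They were explained by the class-DIII metal. The effect of Born-rule weights was left open.

Later work developed the field theory. Equal and Born-rule weights correspond to two replica limits of an $\mathrm{SO}(n)$ sigma model [5,6]. For $D=2$ the predicted asymptotic growth is $\log^2L$ [6]. Related theories predict $L^{d-1}\log L$ in higher dimensions [7], and describe matchgate ensembles in class D [8]. These derivations use replica limits and gradient expansions.

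Rigorous results exist for neighboring problems. Order has been proved for a three-dimensional hyperbolic sigma model [9], and extended states have been announced for the weakly disordered Anderson model in $D\ge3$ [10]. Long-range measurement-induced entanglement has been proved in generic, non-Gaussian shallow circuits [11]. We know of no proof that the ensemble of Ref. [1] violates the area law at fixed bond number. We give one here, for both weightings.

### Overview of main results

Place Haar-random tensors at the sites $(u,y,z)$, with $-L/2\le u<L/2$, $y\in\{1,\dots,W\}^{D-2}$ and $1\le z\le T$. Neighbors are joined by legs carrying at least $\chi$ Majorana modes. Each site with $z=1$ has one such leg left open. Region $A$ contains the open legs with $u<0$, and $B$ those with $u\ge0$.

The rest of the network is arbitrary. This includes the initial state at $z=T$, periodic identifications, and any further Gaussian bonds or tensors. Below, $c,C,\chi_0>0$ depend only on $D$.

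**Theorem 1.** *Let $D\ge2$, $\chi\ge\chi_0$ and $L,T\ge16$. Put*
$$\Lambda=\chi W^{D-2}\min\{\log L,\ \log T,\ (\chi W^{D-2})^{1/2}\}.$$
*With either equal or Born-rule weights, every Rényi entropy of $A$ satisfies*
$$\mathbb E S_\alpha\ge c\Lambda,\qquad \mathbb P(S_\alpha\le\delta\Lambda)\le C\sqrt\delta\quad(\delta\ge1/\Lambda).\tag{1}$$

For $D\ge3$ and $T\ge L=W$ this gives $\mathbb E S_\alpha\ge c\chi L^{D-2}\log L$, with $\chi$ fixed as $L\to\infty$. For $D=3$, the bound $c\chi W\log L$ holds as soon as $T\ge L$ and $\chi W\ge\log^2L$.

**Theorem 2.** *Let $D\ge3$ and $\chi\ge\chi_0$. Take instead a $W^{D-1}\times T$ network with open legs on the faces $z=1$ (region $A$) and $z=T$ (region $B$). If $T\le c\chi W^{D-1}$, then (1) holds with $\Lambda=\chi W^{D-1}/T$. It also holds with $S_\alpha$ replaced by the Landauer conductance between the faces.*

A cube therefore has mean conductance at least $c\chi W^{D-2}$. In circuit language, a maximally mixed state on $W^d$ sites retains mean entropy at least $c\chi W^d/T$ after $T$ layers.

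These are lower bounds, and our $\chi_0$ is large. We do not settle the limit $L\to\infty$ at fixed $\chi$ for $D=2$.

Several ingredients are borrowed. Averaging over paths with few intersections is the method used for group synchronization and on the Nishimori line [12]. The paths adapt constructions of Benjamini, Pemantle and Peres and of Häggström and Mossel [13]. Exploiting an exact normalization while parameters change along a flow is in the spirit of Refs. [9,14]. Writing an inverse determinant as a Gaussian integral comes from the supersymmetry method [15]. The new steps are the positive replica representation of Sec. III and the planted-wire estimate of Sec. IV.

Section II defines the ensembles and states a bound valid on any graph. Sections III and IV prove that bound. Section V applies it to lattices, and Sec. VI lists open problems. Two facts about Gaussian states are proved in the Appendix.

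## II. Haar-random Gaussian tensor networks

### A. Definition

Let $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. A Gaussian state has covariance $\Gamma_{ab}=\langle\frac i2[\gamma_a,\gamma_b]\rangle$. If it is pure, we denote its projector by $\pi(\Gamma)$. Marginals and Gaussian projections of Gaussian states are Gaussian, and [16]
$$\operatorname{Tr}\rho\rho'=\det[(1-\Gamma\Gamma')/2]^{1/2}.\tag{2}$$

A *network* has finitely many nodes $v$, each with an even number $N_v$ of modes, and a set of boundary modes. A *channel* is a Bell pair of modes, with $i\gamma_a\gamma_b=1$. A *leg* $e$ consists of $\chi_e$ parallel channels. It joins two different nodes, or it joins a node to the boundary, in which case it is *open*.

Modes that belong to no leg are called *extra*. They are in an arbitrary fixed pure Gaussian state. Let $|\Omega\rangle$ be the state of all modes, $\Omega_b$ its covariance on the node modes, and $N=\sum_vN_v$. We assume that every node is connected through legs to the boundary.

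The tensor at $v$ is a covariance $J_v$, uniformly distributed on $\mathrm O(N_v)/\mathrm U(N_v/2)$. Put $J=\bigoplus_vJ_v$ and
$$Z(J)=\langle\Omega|\textstyle\prod_v\pi(J_v)|\Omega\rangle .$$
Applying these projectors leaves a pure boundary state $\Gamma(J)$. Up to sign conventions, this is the contraction of Ref. [1].

### B. Equal and Born-rule weights

The average of $\pi(J_v)$ is $2^{-N_v/2}$ times the identity. Hence
$$d\mathbb P=2^{sN/2}Z(J)^s\,dJ,\qquad s\in\{0,1\},$$
is a probability measure. The case $s=0$ is the equal-weight ensemble. The case $s=1$ is the Born distribution when each node undergoes the generalized measurement $2^{N_v/2}\pi(J_v)\,dJ_v$. Measuring layer by layer gives a monitored circuit.

Ref. [1] fixes the parity of each tensor, which makes no difference. Choose one channel on each leg of a path from $v$ to the boundary, and reverse the signs of both its modes. This preserves $\Omega$ and $Z$, flips only the parity of $J_v$, and changes $\Gamma$ by the sign of one mode. All parity sectors thus have equal weight and the same distribution of entanglement.

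It also follows that $Z>0$ almost surely. Indeed, $Z^2$ is analytic on each sector and has positive average there.

### C. Entanglement, conductance and replica charge

Split the boundary into $A$ and $B$ without splitting any leg, and define
$$G=\sum_{a\in A,\,b\in B}\Gamma_{ab}^2 .$$
This is the Landauer conductance for the scattering matrix $i\Gamma$ of Ref. [1].

Let $\pm\lambda_j$ be the paired eigenvalues of $i\Gamma_{AA}$. Each pair contributes $2(1-\lambda_j^2)$ to $G$. Its contribution to $S_\alpha$ is at least $-\log\frac{1+\lambda_j}2\ge\frac14(1-\lambda_j^2)$. If $|A|$ is odd, the unpaired mode contributes $1$ to $G$ and, as usual, $\frac12\log2$ to $S_\alpha$. Therefore
$$S_\alpha\ge G/8.\tag{3}$$

Now take
$$n=s+2$$
replicas $\gamma_a^1,\dots,\gamma_a^n$ of every mode. Define $\sigma_a=i\gamma_a^1\gamma_a^2$ and $F=\sum_{a\in A}\sigma_a$. In the replicated boundary state the distribution of $F$ is symmetric, as is seen from $\gamma^2\to-\gamma^2$. Wick's theorem gives
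$$\langle F^2\rangle=G,\qquad \langle e^{i\vartheta F}\rangle=(\cos\vartheta)^{|A|\bmod2}\prod_j(\cos^2\vartheta+\lambda_j^2\sin^2\vartheta).\tag{4}$$

### D. A bound on arbitrary graphs

A *path* is self-avoiding and runs along legs from an open leg of $A$ to an open leg of $B$. Let $I(\omega,\omega')$ be the number of nodes shared by two paths.

**Theorem 3.** *Suppose all $\chi_e\ge\chi\ge10$. Draw $\omega,\omega'$ independently from any distribution on paths, and put*
$$\Delta=\mathbb E_{\omega,\omega'}e^{KI(\omega,\omega')/\chi}-1,\qquad K=2^{24}.$$
*For $s=0$ and $s=1$,*
$$\mathbb E G\ge1/\Delta,\qquad\mathbb P(G\le g)\le3\sqrt{g\Delta}\quad(g\ge1).\tag{5}$$

The bound does not depend on the extra modes.

## III. Mapping to a finite number of replicas

### A. Replica singlets

Let $X$ be a set of $2p$ modes. The operators $\sum_{a\in X}i\gamma_a^\mu\gamma_a^\nu$ generate rotations of the replica index. Let $\mathsf S_X$ project onto their $\mathrm{SO}(n)$ singlets. Put
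$$\beta_j=\frac{j+n-2}{2^{n-1}(2j-1)},\qquad\tau_p=\prod_{j=1}^p\beta_j .$$

**Lemma 1.** *Every replicated pure Gaussian state is a singlet. For Haar-random $J$ on $X$,*
$$\mathbb E\,\pi(J)^{\otimes n}=\tau_p\mathsf S_X.$$

This is a known case of Howe duality [17]. The Appendix has a short proof, together with the proof of the next lemma.

**Lemma 2.** *Let $X_1,\dots,X_r$ be disjoint sets of even size, with $|X_1|\ge4$. Obtain $X_1'$ by deleting two modes from $X_1$. For any replicated Gaussian vector $\Phi=\phi^{\otimes n}$,*
$$\|\mathsf S_{X_1}\mathsf S_{X_2}\cdots\mathsf S_{X_r}\Phi\|^2\le4\,\|\mathsf S_{X_1'}\mathsf S_{X_2}\cdots\mathsf S_{X_r}\Phi\|^2.$$

### B. An exact representation of the disorder average

**Step 1: removing the denominator.** Equation (2) gives $Z^2=2^{-N}\det(J+\Omega_b)$. Hence, almost surely,
$$Z^s=2^NZ^n\int\frac{d^Nx}{(2\pi)^{N/2}}\,e^{-|Jx+\Omega_bx|^2/2}.\tag{6}$$
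For any function $f$ we also have
$$Z^n\langle f(F)\rangle=\langle\Omega^{\otimes n}|\,f(F)\textstyle\prod_v\pi(J_v)^{\otimes n}\,|\Omega^{\otimes n}\rangle .\tag{7}$$

**Step 2: averaging the tensors.** At fixed $x$, the exponent in (6) depends on $J_v$ only through $\tilde x_v=J_vx_v$. This vector is uniform on the sphere of radius $|x_v|$ in $x_v^\perp$. We generate it by projecting a standard Gaussian vector $\eta_v$ onto $x_v^\perp$ and rescaling.

Given $\tilde x_v$, the tensor is fixed on the plane spanned by $x_v$ and $\tilde x_v$. It is Haar-random on the orthogonal complement. Let $P_v$ be the replicated projector onto the fixed state of this plane, and let $\mathsf S_v$ be the singlet projector for all modes of $v$.

Since $P_v$ projects onto a singlet, it commutes with $\mathsf S_v$. By Lemma 1, the conditional average of $\pi(J_v)^{\otimes n}$ is $\tau_{N_v/2-1}P_v\mathsf S_v$. The average of (7) is therefore $\prod_v\tau_{N_v/2-1}\,\langle\Psi|f(F)|\Psi\rangle$, where
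$$|\Psi\rangle=\prod_v\mathsf S_vP_v\,|\Omega^{\otimes n}\rangle.\tag{8}$$

**Step 3: rotating the legs.** Extend $x$ and $\eta$ to the boundary modes by dummy standard Gaussian variables. Each leg now carries four vectors in $\mathbb R^{\chi_e}$, namely $x$ and $\eta$ at its two ends. Let $H_e$ be their $4\times4$ Gram matrix.

The integrand is invariant under a common orthogonal rotation of the two ends of a leg. We may thus replace the four vectors by the Cholesky factor of $H_e$, supported on channels $1,\dots,4$. We call the remaining channels *free*. Neither the $P_v$ nor the Gaussian weights involve them.

Lebesgue measure on the four vectors becomes [18]
$$\frac{\pi^{2\chi_e}}{\Gamma_4(\chi_e/2)}(\det H_e)^{(\chi_e-5)/2}\,dH_e .$$
Here $\Gamma_4$ is the multivariate gamma function. The duplication formula gives $\Gamma_4(\chi/2)=\text{const}\cdot4^{-\chi}(\chi-2)!\,(\chi-4)!$.

Let $\zeta$ collect the $H_e$ and the components of $x,\eta$ on extra modes. Write $\boldsymbol\chi=(\chi_e)$. We have shown that, whenever all $\chi_e\ge4$,
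$$\mathbb E\langle f(F)\rangle=\int dm_{\boldsymbol\chi}(\zeta)\,\langle\Psi_{\boldsymbol\chi}(\zeta)|f(F)|\Psi_{\boldsymbol\chi}(\zeta)\rangle,\tag{9}$$
with the positive measure
$$dm_{\boldsymbol\chi}=dm_*(\zeta)\prod_e\frac{b_e^{\chi_e}(\det H_e)^{(\chi_e-5)/2}}{(\chi_e-2)!\,(\chi_e-4)!}\ \prod_v\tau_{N_v/2-1}.\tag{10}$$
The Gaussian weights are contained in $m_*$. The constants $b_e>0$ collect all factors exponential in the number of modes. Both are independent of $\boldsymbol\chi$.

Taking $f=1$ gives, for every such choice of bond numbers,
$$\int dm_{\boldsymbol\chi}\,\|\Psi_{\boldsymbol\chi}\|^2=1.\tag{11}$$
We now use this to compare networks with different bond numbers on the same space of $\zeta$.

## IV. Planted wires and the conductance bound

Work in the Hilbert space of Fock-space-valued functions of $\zeta$, with inner product $(\cdot,\cdot)$ given by $m_{\boldsymbol\chi}$. Then $\Psi=\Psi_{\boldsymbol\chi}$ is a unit vector.

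### A. A single wire

Let $\omega$ be a path with $|\omega|$ nodes. On each of its legs choose a free channel, uniformly and independently. At a node $v$ of the path, the two chosen channels end in modes $a'$ and $a''$. Define
$$Q_v=\prod_{\mu=1}^n\frac{1+i\gamma_{a'}^\mu\gamma_{a''}^\mu}2,\qquad Q=\prod_{v\in\omega}Q_v .$$

In each replica, $Q$ performs entanglement swapping along the path. Each swap has probability $1/2$. The result is a Bell pair between a mode $a\in A$ and a mode of $B$.

Each $Q_v$ projects onto a singlet of free modes, so it commutes with $P_v$ and $\mathsf S_v$. On its range, $\mathsf S_v$ is the singlet projector for the other modes of $v$. Consequently
$$Q\Psi_{\boldsymbol\chi}=2^{-n|\omega|/2}\,\Psi_{\boldsymbol\chi-\omega}\otimes|\text{wire}\rangle.\tag{12}$$
The network $\boldsymbol\chi-\omega$ has one channel fewer on each leg of $\omega$. In the normalized wire state, $\sigma_a=\pm1$ with equal probabilities.

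Define the test vector
$$\Theta=\mathbb E_{\omega,\text{channels}}\big[R_\omega\,(1+\sigma_a)\,Q\Psi\big],\qquad R_\omega=2^{n|\omega|}\frac{dm_{\boldsymbol\chi-\omega}}{dm_{\boldsymbol\chi}}.$$
Write $F=\sigma_a+F'$, where $F'$ is the charge of $A$ in the reduced network. Since $Q$ commutes with boundary operators, (9) and (12) give
$$(\Theta,f(F)\Psi)=\mathbb E'\langle f(F'+1)\rangle.\tag{13}$$
Here $\mathbb E'$ averages over $\omega$ and over the ensemble of the network $\boldsymbol\chi-\omega$. In particular $(\Theta,\Psi)=1$, and $F'$ has a symmetric distribution.

### B. Overlap of two wires

We claim that
$$\|\Theta\|^2\le1+\Delta.\tag{14}$$
Expand the norm over two independent wires, the second denoted by primes.

*The measures.* In (10), the powers of $b_e$ and $\det H_e$ are multiplicative. Hence
$$R_\omega R_{\omega'}\,dm_{\boldsymbol\chi}=2^{n(|\omega|+|\omega'|)}\,\varrho\;dm_{\boldsymbol\chi-\omega-\omega'},\tag{15}$$
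where $\varrho$ does not depend on $\zeta$. With $p_v=N_v/2-1$,
$$\varrho=\prod_{\text{shared }e}\frac{(\chi_e-2)(\chi_e-4)}{(\chi_e-3)(\chi_e-5)}\prod_{\text{shared }v}\frac{\beta_{p_v-1}}{\beta_{p_v}} .$$
A shared leg contributes at most $(1+\frac1{\chi-5})^2$. A shared node has $p_v\ge\chi-1$, so it contributes
$$1+\frac{2n-3}{(p_v+n-2)(2p_v-3)}\le1+\frac1\chi .$$
Every shared leg touches a shared node, so there are at most $2I$ shared legs. For $\chi\ge10$ it follows that $\varrho\le e^{9I/\chi}$.

*The matrix element.* Let $\mathcal C$ be the set of legs on which the two wires chose the same channel. We show that, at fixed $\zeta$,
$$\big|\langle\Psi|Q(1+\sigma_a)(1+\sigma_{a'})Q'|\Psi\rangle\big|\le2^{22|\mathcal C|}\,2^{-n(|\omega|+|\omega'|)}\,\|\Psi_{\boldsymbol\chi-\omega-\omega'}\|^2,\tag{16}$$
where $a'$ now denotes the initial mode of the second wire.

If $\mathcal C$ is empty, the wires use disjoint modes. Applying (12) twice gives equality in (16), because $\sigma_a$ and $\sigma_{a'}$ are independent and have mean zero.

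Otherwise, let $V$ be the set of nodes touching $\mathcal C$. These nodes lie on both paths, and $|V|\le2|\mathcal C|$. Let $Q^\circ$ be the product of all the $Q_v$ and $Q'_v$ with $v\notin V$. Its factors act on disjoint modes and commute with every other factor in the matrix element. The remaining operator has norm at most $4$. The left side of (16) is therefore at most $4\|Q^\circ\Psi\|^2$.

On each leg of $\mathcal C$, mark one additional free channel. Together with the chosen channels, this marks exactly the number of channels removed in $\boldsymbol\chi-\omega-\omega'$. Each node of $V$ has exactly four marked modes.

We have $Q^\circ\Psi=\prod_v\mathsf S_v\,\Phi$, where $\Phi=Q^\circ\prod_vP_v|\Omega^{\otimes n}\rangle$ is a replicated Gaussian vector. Apply Lemma 2 twice at each $v\in V$, deleting the marked modes from $\mathsf S_v$. This costs a factor $16^{|V|}$.

The marked channels now factor out, and what remains is $\Psi_{\boldsymbol\chi-\omega-\omega'}$. On the marked channels, $Q^\circ$ performs $|\omega|+|\omega'|-2|V|$ swaps per replica. The swaps run along segments of the two paths and close no loop, so each has probability $1/2$. Thus
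$$\|Q^\circ\Psi\|^2\le16^{|V|}\,2^{-n(|\omega|+|\omega'|-2|V|)}\,\|\Psi_{\boldsymbol\chi-\omega-\omega'}\|^2 .$$
Since $n\le3$, we have $4\,(16\cdot2^{2n})^{|V|}\le2^{22|\mathcal C|}$. This proves (16).

*Averaging.* Combine (15) and (16), and use (11) for the network $\boldsymbol\chi-\omega-\omega'$. Each shared leg belongs to $\mathcal C$ independently, with probability $1/(\chi_e-4)$. Hence
$$\|\Theta\|^2\le\mathbb E\big[\varrho\,2^{22|\mathcal C|}\big]\le\mathbb E_{\omega,\omega'}\Big[e^{9I/\chi}\Big(1+\frac{2^{22}}{\chi-4}\Big)^{2I}\Big]\le\mathbb E_{\omega,\omega'}e^{KI/\chi},$$
which is (14).

### C. Proof of Theorem 3

Since $(\Theta,\Psi)=1$, we have $\|\Theta-\Psi\|^2\le\Delta$. Equation (13) and the Cauchy–Schwarz inequality give a bound of Chapman–Robbins type [19]:
$$\big|\mathbb E'\langle f(F'+1)\rangle-\mathbb E\langle f(F)\rangle\big|^2\le\Delta\;\mathbb E\langle|f(F)|^2\rangle.\tag{17}$$
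For $f(F)=F$ the left side is $1$ and the right side is $\Delta\,\mathbb EG$. This proves the first part of (5).

Next take $f(F)=e^{i\vartheta(F-1)}$ with $\vartheta=g^{-1/2}\le1$. The characteristic functions of $F$ and $F'$ are real. The imaginary part of the difference in (17) therefore gives
$$\sin\vartheta\;\big|\mathbb E\langle e^{i\vartheta F}\rangle\big|\le\sqrt\Delta .$$
By (4), $\langle e^{i\vartheta F}\rangle$ is nonnegative for every $J$. It is also at least $1-\vartheta^2G/2$, and so at least $1/2$ when $G\le g$. Thus
$$\mathbb P(G\le g)\le2\sqrt\Delta/\sin\vartheta\le3\sqrt{g\Delta}.\qquad\blacksquare$$

## V. Tensor networks in $D$ dimensions

By (3) and (5), Theorems 1 and 2 follow from a distribution of paths with $\Delta\le C/\Lambda$. In this section the values of $c$ and $C$ may change from line to line.

### A. Unpredictable paths

We use a variant of the Häggström–Mossel process [13]. Fix a horizon $t_*\ge1$ and put $\kappa=\lceil\log_2(2t_*)\rceil$. With independent variables $U_{j,i}$ uniform on $[-1,1]$, define
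$$\varphi(t+1)-\varphi(t)=\frac1{16}\sum_{j=0}^{\kappa-1}\Big(2^{-j/4}+\frac1\kappa\Big)U_{j,\lfloor t/2^j\rfloor}.$$
Each increment has modulus at most $1/2$. The *past* of time $t$ consists of the $U_{j,i}$ whose blocks begin before $t$, that is, with $i2^j<t$.

For $1\le m\le t_*$, the times $t,\dots,t+m-1$ contain a complete block of length $2^j>m/4$. Its variable is independent of the past. It contributes to $\varphi(t+m)-\varphi(t)$ a term that is uniform on an interval of length at least $c/q(m)$, where
$$q(m)=\min\{m^{-3/4},\kappa/m\}.$$
Given the past, this increment therefore lies in a specified unit interval with probability at most $Cq(m)$. Modulo $2W$, the bound is $C(q(m)+1/W)$. Note also that
$$\sum_{m\le t_*}q(m)^2\le C,\qquad\sum_{m\le t_*}q(m)\le C\kappa^2.\tag{18}$$

A *transverse coordinate* started at $t_0$ is obtained by folding $\lfloor Y+\varphi(t)-\varphi(t_0)\rfloor$ onto $\{1,\dots,W\}$. Here $Y$ is uniform on $[0,2W)$, and folding uses the periodic sequence $1,\dots,W,W,\dots,1$. This coordinate is uniform at each time and moves by at most one per step. Given the past, it takes a specified value $m$ steps later with probability at most $C(q(m)+1/W)$. Different coordinates use independent copies of $Y$ and $\varphi$.

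Our paths cross a sequence of slices labeled by $t$. In each slice they use at most $C$ nodes, all within distance $C$ of a marker $X(t)$. Let $E_t$ be the event that both paths visit slice $t$ and their markers are within distance $2C$. Then $I\le C\sum_t1_{E_t}$.

Condition on all variables defining $\omega'$, on the starting data of $\omega$, and on its past at time $t$. Suppose that, on $E_t$, the conditional probability of $E_{t+m}$ is at most $p(m)$. Put $M=\sum_{m\le t_*}p(m)$ and $\epsilon=e^{CK/\chi}-1$. Expanding the product and conditioning successively gives
$$\Delta\le\mathbb E\prod_t(1+\epsilon1_{E_t})-1\le\epsilon\sum_t\mathbb P(E_t)\sum_{r\ge0}(\epsilon M)^r .$$
Therefore, for $\chi\ge\chi_0$,
$$\Delta\le\frac C\chi\sum_t\mathbb P(E_t)\qquad\text{whenever }M\le c\chi.\tag{19}$$

### B. Half-system entanglement

Take an integer $\ell$ with $2\le\ell\le\min(L,T)/8$, and set $t_*=4\ell$. The slices are the hyperplanes $u=t$. Choose $k\in\{1,\dots,\ell\}$ with probability proportional to $1/k$. For $t\ge-k$, define the depth
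$$h(t)=1+k-|t|+\varphi(t)-\varphi(-k).$$
It starts at $1$, increases until $t=0$, and then decreases. Each step has size between $1/2$ and $3/2$. The last time $t_+$ with $h\ge1$ satisfies $0\le t_+\le3k$, and $h\le1+3k/2$ throughout.

The marker is $X(t)=(y(t),\lfloor h(t)\rfloor)$, where $y$ consists of $D-2$ transverse coordinates started at $-k$. The path enters through the open leg at $X(-k)$. It steps into each next slice and follows a shortest route within it to the marker. In the last slice it goes to $(y(t_+),1)$ instead, and exits. This path is self-avoiding, fits in the network, and joins $A$ to $B$.

We may take $p(m)=Cq(m)(q(m)+1/W)^{D-2}$. For $D\ge3$ this is at most $C[q(m)^2+q(m)W^{2-D}]$. Thus (18) gives, for every $D\ge2$,
$$M\le C\big(1+W^{2-D}\log^2\ell\big).\tag{20}$$

At fixed $t$ and $\varphi$, raising $k$ by one raises $h(t)$ by at least $1/2$. At most two values of $k$ therefore give $\lfloor h(t)\rfloor=z$, and each satisfies $k\ge c(|t|+z)$. So
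$$\mathbb P\big(X(t)=(y,z)\big)\le\frac{C}{W^{D-2}(|t|+z)\log\ell},$$
and this probability vanishes unless $|t|+z\le C\ell$. The two paths are independent, so
$$\sum_t\mathbb P(E_t)\le\frac{C}{W^{D-2}\log^2\ell}\sum_{\substack{z\ge1\\|t|+z\le C\ell}}\frac1{(|t|+z)^2}\le\frac C{W^{D-2}\log\ell}.\tag{21}$$

Now choose
$$\ell=\Big\lfloor\min\big\{L/8,\ T/8,\ \exp[c_1(\chi W^{D-2})^{1/2}]\big\}\Big\rfloor .$$
Take $c_1$ small and then $\chi_0$ large. Then $\ell\ge2$, and (20) gives $M\le c\chi$. Equations (19) and (21) yield
$$\Delta\le\frac{C}{\chi W^{D-2}\log\ell}\le\frac C\Lambda .$$
This proves Theorem 1. $\blacksquare$

The same bound holds for $G$, which is a sum of squared correlators across the cut. For $D\ge3$, it rules out any size-independent decay $\mathbb E\Gamma_{ab}^2=O(r_{ab}^{-D-\varepsilon})$ with $\varepsilon>0$. Such decay would give $\mathbb EG=O(L^{D-2})$ when $W=L$.

### C. Conductance and purification

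Take the slices $z=t$, with $t_*=T$. The marker consists of $d=D-1\ge2$ transverse coordinates, and successive markers are joined as before. Now
$$p(m)=C(q(m)+1/W)^d\le C\big(q(m)^2+W^{-d}\big).$$
Hence $M\le C(1+T/W^d)$. Uniformity of the markers gives $\sum_t\mathbb P(E_t)\le CT/W^d$.

For $\chi\ge\chi_0$ and $T\le c\chi W^d$, (19) gives $\Delta\le CT/(\chi W^d)$. This proves Theorem 2. $\blacksquare$

## VI. Outlook

The logarithmic violation of the area law seen in three dimensions in Ref. [1] persists to infinite size at fixed large bond number. It occurs under both weightings, so it does not require postselection. It is also stable against adding Gaussian structure of any strength or range, provided the original legs and the Haar distribution at the nodes are kept.

Three questions remain open.

1. For $D=2$, the quantity $M$ in (20) grows with the scale, and the argument stops when it reaches order $\chi$. The predicted $\log^2L$ law needs a different idea.
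2. We have not proved matching upper bounds for $D\ge3$.
3. We do not reach the small bond numbers simulated in Ref. [1].

## Appendix: Moments of Gaussian states

Every element of $\mathrm{SO}(2)$ or $\mathrm{SO}(3)$ is conjugate to a rotation of the first two replicas. On $X$ this rotation acts as $\exp(\frac{i\theta}2\sum_{a\in X}\sigma_a)$, which is $2\pi$-periodic because $|X|=2p$ is even. Under Haar measure, $\xi=\cos^2(\theta/2)$ has the distribution $\mathrm{Beta}(\frac12,n-\frac32)$.

The projector $\mathsf S_X$ is the group average of these operators. Let $\rho$ be a Gaussian state on $X$ with paired eigenvalues $\pm\lambda_j$. Its replicated state is rotation invariant, so (4) gives
$$\operatorname{Tr}(\mathsf S_X\rho^{\otimes n})=\mathbb E_\xi\prod_{j=1}^p\big[\xi+\lambda_j^2(1-\xi)\big].\tag{A1}$$

**Proof of Lemma 1.** For a pure state (A1) equals $1$, so its replicated state is a singlet. For the maximally mixed state, (A1) gives
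$$\operatorname{Tr}\mathsf S_X=2^{np}\,\mathbb E\xi^p=2^{np}\prod_{j=1}^p\frac{j-1/2}{j+n-2}=\frac1{\tau_p}.$$

Put $\mathcal M=\mathbb E\,\pi(J)^{\otimes n}$. It has trace one and is supported in the range of $\mathsf S_X$. By invariance, $\operatorname{Tr}\mathcal M^2=\mathbb E[\operatorname{Tr}\pi(J)\pi(J_0)]^n$ for any fixed $J_0$.

Compute this overlap by measuring the $p$ pairs of $J_0$ in turn. When $j$ pairs remain, the next outcome has probability $B_j=(1+J_{12})/2$, where $J$ is the current covariance. The entry $J_{12}$ is a coordinate of a uniform point on the sphere $S^{2j-2}$. Given its value, invariance under $\mathrm O(2j-2)$ makes the remaining state Haar-random.

We may therefore take the $B_j$ independent, with $B_j\sim\mathrm{Beta}(j-1,j-1)$ for $j\ge2$ and $B_1$ uniform on $\{0,1\}$. For $n=2,3$ their moments are $\mathbb EB_j^n=\beta_j$. Thus $\operatorname{Tr}\mathcal M^2=\tau_p$, and
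$$\operatorname{Tr}(\mathcal M-\tau_p\mathsf S_X)^2=\tau_p-2\tau_p+\tau_p=0.\qquad\blacksquare$$

**Proof of Lemma 2.** By Lemma 1, each of $\mathsf S_{X_2},\dots,\mathsf S_{X_r}$ is a positive mixture of replicated Gaussian projectors. It therefore suffices to prove
$$\operatorname{Tr}(\mathsf S_{X_1}\rho^{\otimes n})\le4\operatorname{Tr}(\mathsf S_{X_1'}\rho'^{\otimes n})$$
for a Gaussian state $\rho$ on $X_1$ with marginal $\rho'$ on $X_1'$.

Let $|X_1|=2p$, and order the nonnegative eigenvalues of both states decreasingly. Cauchy interlacing gives $\lambda'_j\ge\lambda_{j+2}$ for $j\le p-2$. Define the nondecreasing function
$$\psi(\xi)=\prod_{j\le p-2}\big[\xi+\lambda_j'^2(1-\xi)\big].$$
The integrand of (A1) is at most $\psi$ for $\rho$, and at least $\xi\psi$ for $\rho'$. Two nondecreasing functions of $\xi$ are positively correlated, so
$$\mathbb E[\xi\psi]\ge\mathbb E\xi\;\mathbb E\psi=\frac{\mathbb E\psi}{2(n-1)}\ge\frac{\mathbb E\psi}4.\qquad\blacksquare$$
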